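\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hd}{\mathcal{H}_d}
\DeclareMathOperator{\dist}{dist}

\title{\bf An elementary construction of random Green currents in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Th\'elin's theorem on the Green current of a random sequence of endomorphisms of $\Pp^k(\Cc)$. It rests on a one-line perturbation of a polynomial map and on the integration of a positive series. Ergodicity is not needed, and the integrability hypothesis can be weakened by a logarithm. We also prove his mixing inequality directly, with a better constant.
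\end{abstract}

Keywords: complex dynamics, random iteration, Green current.

Classification: 32U40, 32H50.

\section*{Introduction}

Let $\omega$ be the Fubini--Study form on $\Pp^k=\Pp^k(\Cc)$, with $\int\omega^k=1$. For a holomorphic endomorphism $f$ of degree $d\ge2$, the forms $d^{-n}(f^n)^*\omega$ tend to a current with continuous potential, the Green current of $f$ (see \cite{FS1} and \cite{HP}). Random compositions of maps close to a fixed endomorphism were treated in \cite{FS2} and \cite{FW}, and bounded sequences in \cite{K}. In \cite{Det}, H.~de Th\'elin allowed the maps to approach degenerate ones. His setting is the following.

Let $V$ be the space of homogeneous polynomial maps $\Cc^{k+1}\to\Cc^{k+1}$ of degree $d\geq 2$, and give $\Pp^N=\Pp(V)$ its Fubini--Study distance. The maps that vanish somewhere outside the origin define a closed set $\M\subset\Pp^N$. Its complement $\Hd$ is the set of holomorphic endomorphisms of $\Pp^k$ of degree $d$. Fix a measurable map $F:\Pp^N\to\Pp^N$ and an $F$-invariant probability measure $\Lambda$. For $f_0\in\Pp^N$, put $f_i=F^i(f_0)$ and $F_n=f_n\circ\cdots\circ f_0$, with $F_{-1}=\mathrm{id}$. The main theorem of \cite{Det}, stated there for ergodic $\Lambda$, is:

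\begin{theorem}\label{main}
Assume that
\begin{equation}\label{hyp}
\int\log\dist(f,\M)\,d\Lambda(f)>-\infty .
\end{equation}
There is a set $A\subset\Hd$ with $\Lambda(A)=1$ and $F(A)\subset A$ such that, for every $f_0\in A$, the forms $d^{-n-1}F_n^*\omega$ converge to a positive closed current $T(f_0)$ with continuous potential.
\end{theorem}

As in \cite{Det}, the powers of these forms also converge, and the limits are invariant (Propositions \ref{powers} and \ref{invariance}). In particular one obtains the random Green measure $\mu(f_0)=T(f_0)^k$.

Every proof has to control a potential $u_f$ of $d^{-1}f^*\omega-\omega$ as $f$ approaches $\M$. The proof in \cite{Det} represents $u_f$ by the singular kernel of \cite{DS3}, and bounds the derivatives of $(f,x)\mapsto f(x)$ by a \L ojasiewicz-type lemma from \cite{DiDu}. This gives $\|u_f\|_\infty\le C\dist(f,\M)^{-p}$. Birkhoff's theorem then shows that $f_n$ approaches $\M$ subexponentially. Bayraktar's later constructions \cite{Bay1,Bay2}, which also address H\"older regularity, use the same polynomial estimate. One can instead bound $u_f$ through Macaulay's resultant (see for instance \cite{G}), but one must then compare the resultant with the distance to $\M$.

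We use none of these tools. If a polynomial map $P$ is small at a unit vector $a$, then subtracting $(z\cdot\bar a)^dP(a)$ produces a nearby degenerate map. This gives at once
$$\|u_f\|_\infty\le \tfrac1d\log\frac{C_0}{\dist(f,\M)}.$$
Hypothesis \eqref{hyp} says precisely that the right-hand side is integrable, so the usual series for the Green function can be integrated term by term. The potential $u_f$ and the series are the classical ones of \cite{FS1,HP}. The perturbation is also classical, in another subject: it is the Eckart--Young argument behind the condition number theorems of numerical analysis (see \cite{SS} and \cite{R}). Our contribution is to notice that it removes the analytic and ergodic parts of the proof.

We also reprove the second theorem of \cite{Det}, where the factor $1+\|g_n\|_\infty$ below appears squared. As there, the idea of applying the transfer operator to dsh functions comes from \cite{DNS}.

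\begin{theorem}\label{mixing}
Let $(f_n)$ be any sequence in $\Hd$. Let $\mu_n=(\omega+dd^cg_n)^k$, with $g_n$ continuous and $\omega+dd^cg_n\ge0$, and assume that $f_n^*\mu_{n+1}=d^k\mu_n$ for all $n$. Then, for $\varphi$ bounded and Borel and $\psi$ dsh,
$$\big|\langle\mu_0,(\varphi\circ F_{n-1})\psi\rangle-\langle\mu_n,\varphi\rangle\langle\mu_0,\psi\rangle\big|\le Cd^{-n}(1+\|g_n\|_\infty)\|\varphi\|_\infty\|\psi\|_{\rm DSH},$$
where $C$ depends only on $k$.
\end{theorem}

Section 1 contains the estimates on potentials and Section 2 constructs the currents. The whole proof of Theorem \ref{main} is in \S\ref{pot} and \S\ref{constr}. Section 3 finds how far \eqref{hyp} can be weakened, and Section 4 deals with mixing.

\section{Potentials and dsh functions}

\subsection{Potentials}\label{pot}

Let $|\cdot|$ be the Euclidean norm on $\Cc^{k+1}$, $S$ its unit sphere, and $z\cdot\bar a=\sum z_j\bar a_j$. The pull-back of $\omega$ to $\Cc^{k+1}\setminus\{0\}$ is $dd^c\log|z|$. For $P\in V$, put $\|P\|=\max_S|P|$.

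The distance between $[P]$ and $[Q]$ is the angle between the two lines for a Hermitian norm $\|\cdot\|_2$ on $V$, so it is at most $\frac\pi2\|P-Q\|_2/\|P\|_2$. Since all norms on $V$ are equivalent, there is a constant $C_0$ such that
\begin{equation}\label{angle}
\dist([P],[Q])\le C_0\|P-Q\|\qquad\text{whenever }\|P\|=1,\ Q\ne0 .
\end{equation}
Set $h(f)=\log\big(C_0/\dist(f,\M)\big)$. This function equals $+\infty$ exactly on $\M$.

For $f=[P]\in\Hd$ with $\|P\|=1$, define a smooth function on $\Pp^k$ by
$$u_f([z])=\frac1d\log\frac{|P(z)|}{|z|^d}.$$
Applying $dd^c$ gives $d^{-1}f^*\omega=\omega+dd^cu_f$.

\begin{proposition}\label{key}
For every $f\in\Hd$ we have $-h(f)/d\le u_f\le0$. In particular $h\ge0$.
\end{proposition}

\begin{proof}
Let $a\in S$ and
$$Q(z)=P(z)-(z\cdot\bar a)^d\,P(a).$$
Then $Q(a)=0$, and $Q\neq0$ because $Q=P$ on the hyperplane $a^\perp$. So $[Q]\in\M$. As $\|P-Q\|=|P(a)|$, inequality \eqref{angle} gives $\dist(f,\M)/C_0\le|P(a)|\le1$. Take logarithms.
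\end{proof}

\subsection{Dsh functions}

This subsection is needed only for Theorem \ref{mixing}. Its two lemmas are standard (compare \cite{GZ} and \cite{DS1}), and we include their proofs.

A function $v\not\equiv-\infty$ on $\Pp^k$ is \emph{$\omega$-psh} if $v([z])+\log|z|$ is plurisubharmonic (psh) on $\Cc^{k+1}\setminus\{0\}$. A \emph{dsh} function $\psi$ is a difference of two quasi-psh functions, defined outside a pluripolar set. Its norm is $\|\psi\|_{\rm DSH}=\|\psi\|_{L^1}+\inf m$. The infimum is over the decompositions $dd^c\psi=T^+-T^-$ into positive closed currents, and $m$ is their common mass.

The $\omega$-psh functions with maximum $0$ form a compact subset of $L^1(\omega^k)$ (see \cite{GZ}). Let $c_k$ be a bound for their norms.

\begin{lemma}\label{cln}
Let $g$ be continuous and $\omega$-psh, and let $\mu=(\omega+dd^cg)^k$. If $v$ is $\omega$-psh and $\max v=0$, then $\int|v|\,d\mu\le c_k+2k\|g\|_\infty$. In particular, $\mu$ gives no mass to pluripolar sets.
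\end{lemma}

\begin{proof}
By monotone convergence applied to $\max(v,-M)$, we may assume that $v$ is bounded. Put $T=\omega+dd^cg$, $\tilde g=g+\|g\|_\infty\ge0$ and $I_j=\int(-v)\,T^j\wedge\omega^{k-j}$. With $R=T^j\wedge\omega^{k-j-1}$, integration by parts and $-dd^cv\le\omega$ give
$$I_{j+1}-I_j=\int\tilde g\,(-dd^cv)\wedge R\le\int\tilde g\,\omega\wedge R\le2\|g\|_\infty .$$
Sum over $0\le j<k$ and use $I_0\le c_k$.
\end{proof}

For a holomorphic endomorphism $\Phi$ of degree $D$, put $L\psi(y)=D^{-k}\sum_{\Phi(x)=y}\psi(x)$. Sums over fibres are always counted with multiplicity.

\begin{lemma}\label{transfer}
There is a function $b:\Pp^k\to\Rr$ such that $D\,Lv+b$ is $\omega$-psh for every $\omega$-psh function $v$.
\end{lemma}

\begin{proof}
A lift $P$ of $\Phi$ is a proper self-map of $\Cc^{k+1}\setminus\{0\}$ with $D^{k+1}$ points in each fibre. Summing a psh function over the fibres of such a map gives a psh function. Each point of $\Phi^{-1}([w])$ has $D$ lifts in $P^{-1}(w)$, so
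$$D^{-k}\sum_{P(z)=w}\big(v([z])+\log|z|\big)=D\,Lv([w])+B(w),\qquad B(w)=D^{-k}\sum_{P(z)=w}\log|z|,$$
is psh in $w$. By homogeneity, $B(\lambda^Dw)=B(w)+\log|\lambda^D|$. Thus $b([w])=B(w)-\log|w|$ is well defined and has the required property.
\end{proof}

\section{Construction of the random Green current and measure}

\subsection{The Green current}\label{constr}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H(f_0)=\sum_{i\ge0}d^{-i}h(f_i)\in[0,+\infty]$ and $A=\{H<+\infty\}$. Since $H=h+d^{-1}H\circ F$, we have $A\subset\Hd$ and $F(A)\subset A$. The terms of the series are nonnegative and $\Lambda$ is invariant, so
$$\int H\,d\Lambda=\frac d{d-1}\int h\,d\Lambda<+\infty$$
by \eqref{hyp}. Hence $\Lambda(A)=1$.

Let $f_0\in A$. Pull back $d^{-1}f_i^*\omega-\omega=dd^cu_{f_i}$ by $F_{i-1}$, divide by $d^i$ and sum over $i$. This gives
$$\frac{F_n^*\omega}{d^{n+1}}=\omega+dd^cG_n,\qquad G_n=\sum_{i=0}^n\frac{u_{f_i}\circ F_{i-1}}{d^i}.$$
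By Proposition \ref{key}, the $i$-th term is bounded in modulus by $d^{-i-1}h(f_i)$. So $G_n$ converges uniformly to a continuous function $g_{f_0}$, with $\|g_{f_0}\|_\infty\le H(f_0)/d$. The positive forms $d^{-n-1}F_n^*\omega$ therefore converge to $T(f_0)=\omega+dd^cg_{f_0}$.
\end{proof}

The set $A$ contains the set of Birkhoff-generic points used in \cite{Det}, since $h(f_n)=O(n)$ at such a point.

\subsection{Higher bidegrees}

Since $T(f_0)$ has a continuous potential, its powers are defined in the sense of \cite{BT}.

\begin{proposition}\label{powers}
For $f_0\in A$ and $1\le l\le k$, the forms $d^{-l(n+1)}F_n^*\omega^l$ converge to $T(f_0)^l$.
\end{proposition}

\begin{proof}
Write $T=T(f_0)$ and $T_n=d^{-n-1}F_n^*\omega$. Then
$$T^l-T_n^l=dd^c\Big((g_{f_0}-G_n)\sum_{j=0}^{l-1}T^j\wedge T_n^{l-1-j}\Big).$$
The sum is a positive closed current of mass $l$, and $g_{f_0}-G_n\to0$ uniformly.
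\end{proof}

\subsection{Invariance}

\begin{proposition}\label{invariance}
For $f_0\in A$, $i\ge0$ and $1\le l\le k$,
$$f_i^*T(f_{i+1})^l=d^l\,T(f_i)^l\qquad\text{and}\qquad (f_i)_*T(f_i)^l=d^{k-l}\,T(f_{i+1})^l .$$
\end{proposition}

\begin{proof}
As $F(A)\subset A$, we may take $i=0$. Let $\alpha_n=d^{-ln}(f_n\circ\cdots\circ f_1)^*\omega^l$. By Proposition \ref{powers}, $\alpha_n\to T(f_1)^l$ and $f_0^*\alpha_n\to d^l\,T(f_0)^l$. Pull-back by a holomorphic endomorphism of $\Pp^k$ is continuous on positive closed currents \cite{DS2}, which gives the first identity. For the second, pass to the limit in $(f_0)_*f_0^*\alpha_n=d^k\alpha_n$.
\end{proof}

\section{The integrability hypothesis}

Section 2 used \eqref{hyp} only to show that $H$ is finite almost everywhere. A much weaker condition is enough for this, and it cannot be weakened further.

\begin{proposition}\label{sharp}
(a) The conclusions of Theorem \ref{main} and of Propositions \ref{powers} and \ref{invariance} hold as soon as $\int\log(1+h)\,d\Lambda<+\infty$.

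(b) Let $t$ be a symmetric real random variable with $\mathbb E\log(1+|t|)=+\infty$. There is an ergodic pair $(F,\Lambda)$ such that $h$ differs by a bounded function from a variable with the law of $|t|$, and $d^{-n-1}F_n^*\omega$ diverges for almost every $f_0$.
\end{proposition}

\begin{proof}
(a) The hypothesis gives $\Lambda(\M)=0$ and $\sum_i\Lambda\{h>d^{i/2}\}<+\infty$. By invariance and the Borel--Cantelli lemma, almost surely every $h(f_i)$ is finite and $h(f_i)\le d^{i/2}$ for large $i$. So $H(f_0)<+\infty$.

(b) Let $(t_i)$ be independent copies of $t$, and let
$$f_i=[z_0^d:\cdots:z_{k-1}^d:\lambda_iz_k^d],\qquad|\lambda_i|=e^{t_i}.$$
Take $\arg\lambda_i=\theta(t_i,t_{i+1},\dots)$, where $\theta:\Rr^{\Nn}\to[0,2\pi)$ is a Borel injection. Then $(t_i)_{i\ge0}\mapsto f_0$ is a Borel injection. It carries the Bernoulli shift to an ergodic pair $(F,\Lambda)$ with $f_i=F^i(f_0)$; outside the image we let $F$ be the identity.

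Any $Q$ with a zero on $S$ satisfies $\|P-Q\|\ge\min_S|P|$. Together with Proposition \ref{key}, this shows that $\dist([P],\M)$ is comparable to $\min_S|P|/\max_S|P|$. Hence $h(f_0)=|t_0|+O(1)$.

Put $s_n=\sum_{i=0}^nd^{-i-1}t_i$. Up to a uniform error $O(d^{-n})$, a potential of $d^{-n-1}F_n^*\omega$ on $\Cc^{k+1}\setminus\{0\}$ is
$$\log\max\big(|z_0|,\dots,|z_{k-1}|,e^{s_n}|z_k|\big).$$
For each $M$ we have $\sum_i\mathrm{Prob}(|t_i|>Md^{i+1})=+\infty$. By the second Borel--Cantelli lemma, $(s_n)$ is almost surely unbounded. The tail events $\{\sup s_n=+\infty\}$ and $\{\inf s_n=-\infty\}$ have the same probability, by symmetry, so both have probability $1$. The forms therefore have the two distinct cluster values $dd^c\log|z_k|$ and $dd^c\log\max_{j<k}|z_j|$.
\end{proof}

Theorem 1.1 of the arXiv version of \cite{Bay1} asserts convergence for independent, identically distributed maps with no moment hypothesis. The example above, with $\lambda_i=e^{t_i}$, shows that some hypothesis is needed. The proof given there uses that, almost surely, $\dist(f_n,\M)\ge e^{-\epsilon n}$ for large $n$. For such sequences this is equivalent to \eqref{hyp}.

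\section{Random mixing}

\subsection{The mixing inequality}

\begin{proof}[Proof of Theorem \ref{mixing}]
Write $dd^c\psi=T^+-T^-$, where $T^\pm$ are positive closed currents of mass $m>0$. Then $T^\pm=m(\omega+dd^cv^\pm)$ with $v^\pm$ $\omega$-psh. After adding a constant to $v^+$, we have $\psi=m(v^+-v^-)$ outside a pluripolar set. By Lemma \ref{cln}, we may ignore this set, and $v^\pm$ are $\mu_0$-integrable.

Take $\Phi=F_{n-1}$ and $D=d^n$. The relation $\Phi^*\mu_n=D^k\mu_0$ means that $\langle\mu_0,\chi\rangle=\langle\mu_n,L\chi\rangle$ for continuous $\chi$, and hence for every $\mu_0$-integrable Borel function $\chi$. Since $L\big((\varphi\circ\Phi)\psi\big)=\varphi\,L\psi$, the quantity to estimate is the modulus of
$$I=\int\big(\varphi-\langle\mu_n,\varphi\rangle\big)\,L\psi\,d\mu_n .$$
By Lemma \ref{transfer}, $L\psi=md^{-n}(w^+-w^-)+c$, where $w^\pm$ are $\omega$-psh with maximum $0$ and $c$ is a constant. The constant does not contribute to $I$. Lemma \ref{cln} now gives
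$$|I|\le4md^{-n}\|\varphi\|_\infty\big(c_k+2k\|g_n\|_\infty\big),$$
and it remains to take the infimum over $m$.
\end{proof}

\subsection{Application to the Green measures}

Let $f_0\in A$. By Proposition \ref{invariance}, Theorem \ref{mixing} applies to $\mu_n=\mu(f_n)$, with $g_n=g_{f_n}$. We have
$$d^{-n}\|g_{f_n}\|_\infty\le d^{-n-1}H(f_n)=\sum_{i\ge n}d^{-i-1}h(f_i),$$
which is the tail of a convergent series. So the correlations tend to $0$ for every $f_0\in A$. Under \eqref{hyp}, the function $\sum_{n\ge1}n^{-2}H\circ F^n$ is integrable, and the correlations are $o(n^2d^{-n})$ for almost every $f_0$.

\end{document}
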